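# Lonely runners over function fields without Riesz products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu used Riesz products and hypercontractivity to bound the size of a covering family in the function-field lonely runner problem in terms of its linear rank. He deduced that $C_k(q)\ge q^k+c_kq^{2/3}$ for fixed $k\ge2$ and large $q$. We prove stronger forms of both results using only linear algebra and counting. A covering family of size $q^k+S$ has rank at most $2kS$, and $C_k(q)>q^k+q^{\lfloor k/2\rfloor}/(4k)$ for all $q$ and all $k\ge2$. Two further short arguments show that $C_2(q)=q^2+q+1$ for every $q$, and verify Hu's counterexample $C_3(2)\le13$ without a computer.

## 1. Introduction

For $\beta\in\mathbb F_q((T^{-1}))$, let $\|\beta\|=q^{-i}$, where $i\ge1$ is least such that $T^{-i}$ has a nonzero coefficient in $\beta$. Put $\|\beta\|=0$ if $\beta$ is a polynomial. The *loneliness* of a finite nonempty set $\mathcal F\subset\mathbb F_q[T]\setminus\{0\}$ is
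$$\delta(\mathcal F)=\sup_{\alpha}\min_{f\in\mathcal F}\|\alpha f\|,$$
where $\alpha$ ranges over $T^{-1}\mathbb F_q[[T^{-1}]]$. Call $\mathcal F$ a *$k$-cover* if $\delta(\mathcal F)<q^{-k}$, and let $C_k(q)$ be the least size of a $k$-cover. Write $Q_k=1+q+\dots+q^k$. Throughout, $k\ge2$.

### Previous results

Chow and Rimanić [5] introduced the problem. They proved $q^k<C_k(q)\le Q_k$ and conjectured that $C_k(q)=Q_k$. They proved the conjectured bound for families of small degree, and showed that $C_2(q)\ge q^2+0.4877q-O(1)$.

The best bounds I know of are due to Hu [6]. His main estimate [6, Theorem 1.3] says that a $k$-cover of size $N=q^k+S$ whose $\mathbb F_q$-span has dimension $d$ satisfies $S>0$ and
$$S\gg d^{2/3}\left(\frac{\log(2q)}{L}\right)^{2/3},\qquad L=\log\frac{eNq^k}{S},\tag{1}$$
with an absolute implied constant. From it he deduces [6, Theorem 1.4] that
$$C_k(q)\ge q^k+c_kq^{2/3}\qquad\text{for } q\ge q_0(k).\tag{2}$$
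By separate arguments he shows that $\liminf_{q\to\infty}(C_2(q)-q^2)/q\ge0.5829\ldots$ [6, Theorem 1.5], and, with a computer, that $C_3(2)\le13<Q_3$ [6, Theorem 1.2].

Hu's proof of (1) builds on Bedert's work [1] on the classical problem. It uses two Riesz products and a bound on every Fourier level, derived from Wolff's hypercontractive inequality [8]. His proof of (2) also needs an iterated degree reduction and the small-degree theorem of [5]. I know of no other proof of (1) or (2). (I have not been able to consult the later preprint [7] of Hu and Jing on the Lonely Runner Conjecture.)

### New results

**Theorem 1.** *If $\mathcal F$ is a $k$-cover of size $q^k+S$, then $S\ge1$ and*
$$\dim\operatorname{span}\{T^if: f\in\mathcal F,\ 0\le i<k\}\le 2kS.$$
*In particular, $d\le2kS$.*

**Theorem 2.** *For every prime power $q$ and every $k\ge2$,*
$$C_k(q)>q^k+\frac{q^{\lfloor k/2\rfloor}}{4k}.$$

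These imply (1) and (2) at full strength. Since $N>S$, we have $L\ge k\log q\ge\frac k2\log(2q)$. Theorem 1 therefore gives
$$\left(\frac{d\log(2q)}{L}\right)^{2/3}\le\left(\frac{2d}{k}\right)^{2/3}\le(4S)^{2/3}\le4^{2/3}S,$$
which is (1). Theorem 2 gives (2) with $c_k=1/(4k)$ and no restriction on $q$.

The linear dependence on $d$ in Theorem 1 is best possible for fixed $q$ and $k$. Indeed, adjoining a linearly independent polynomial to a cover increases both $d$ and $S$ by one.

Theorems 1 and 2 are proved in Sections 2–4. The proofs use no Fourier analysis, hypercontractivity, degree reduction or counting of irreducible polynomials.

The last two sections are supplements, and depend only on Section 2. Section 5 replaces Hu's asymptotic bound for $k=2$ by the exact value, proving this case of the Chow–Rimanić conjecture.

**Theorem 3.** *For every prime power $q$, we have $C_2(q)=q^2+q+1$.*

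Section 6 proves Hu's counterexample by hand. We do not revisit his syzygy classification or his conditional bound. All proofs below are self-contained, and the citations serve only to give credit.

## 2. The covering formulation

Let $A_k$ be the space of polynomials over $\mathbb F_q$ of degree less than $k$. For $f\ne0$, put $U_f=fA_k$, a space of dimension $k$. We use the reformulation of Chow and Rimanić:

> $\mathcal F$ is a $k$-cover if and only if every linear functional on $\mathbb F_q[T]$ vanishes on $U_f$ for some $f\in\mathcal F$.

To see this, let $x_\alpha(u)$ be the coefficient of $T^{-1}$ in $\alpha u$. The values $x_\alpha(T^i)$ are the coefficients of $\alpha$, so every functional is some $x_\alpha$. Also, $x_\alpha(T^if)$ is the coefficient of $T^{-i-1}$ in $\alpha f$. Hence $\|\alpha f\|<q^{-k}$ exactly when $x_\alpha$ vanishes on $U_f$. The reformulation follows because $\|\cdot\|$ takes no value strictly between $q^{-k-1}$ and $q^{-k}$.

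In Sections 2–4, $\mathcal F$ is a $k$-cover, and
$$N=|\mathcal F|=q^k+S,\qquad X=\sum_{f\in\mathcal F}U_f,\qquad n=\dim X.$$
Every functional on $X$ extends to $\mathbb F_q[T]$, so it vanishes on some $U_f$.

**Lemma 4.** *Let $j\ge1$, and suppose that a linear map $\pi:X\to\mathbb F_q^{k+j}$ is injective on every $U_f$. Then*
$$S\ge\frac{q^k-1}{q^j-1}.$$

*Proof.* For each functional $y$ on $\mathbb F_q^{k+j}$, the functional $y\circ\pi$ vanishes on some $U_f$. Exactly $q^j-1$ nonzero functionals vanish on a given $\pi(U_f)$. Thus $(q^k+S)(q^j-1)\ge q^{k+j}-1$, which rearranges to the claim. ∎

The case $j=1$ is the count used in [5, Section 3]. Taking $j$ large and $\pi$ injective shows that $S\ge1$.

## 3. Proof of Theorem 1

For a finite multiset $B$ of nonzero vectors in $X$ and a functional $x$ on $X$, put
$$w_B(x)=|B|-q\,|B\cap\ker x|=\sum_{b\in B}\bigl(1-q\,\mathbf 1_{x(b)=0}\bigr).$$
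All counts include multiplicity.

The idea is that if $w_B\le S$ everywhere, then cutting $B$ by a suitable hyperplane divides its size by at least $q$ and lowers its rank by at most $S$. Induction on hyperplane sections is familiar from the Griesmer bound in coding theory; compare also its anticode version [4].

**Lemma 5.** *If $w_B(x)\le S$ for every functional $x$, then for every integer $j\ge0$,*
$$\dim\operatorname{span}B\le jS+|B|/q^j.$$

*Proof.* First, the hypothesis passes to $B\cap E$ for every subspace $E$. Given $x$, let $y$ be a uniformly random functional that agrees with $x$ on $E$. For $b\notin E$ the value $y(b)$ is uniform in $\mathbb F_q$, so the term of $b$ in $w_B(y)$ has mean zero. Hence
$$w_{B\cap E}(x)=\mathbb E\,w_B(y)\le S.\tag{3}$$

Now induct on $j$, the case $j=0$ being trivial. A random functional kills each $b\in B$ with probability $1/q$. So we can choose $x$ such that $B'=B\cap\ker x$ has size at most $|B|/q$.

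Choose $b_1,\dots,b_t\in B$ forming a basis of $\operatorname{span}B$ modulo $\operatorname{span}B'$, and let $E$ be their span. Since $E\cap\operatorname{span}B'=0$, the functional $x$ kills no member of $B\cap E$. By (3),
$$t\le|B\cap E|=w_{B\cap E}(x)\le S.$$
By (3) again, the induction hypothesis applies to $B'$. Therefore
$$\dim\operatorname{span}B\le S+(j-1)S+|B'|/q^{j-1}\le jS+|B|/q^j.\qquad∎$$

*Proof of Theorem 1.* Let $B$ be the multiset of products $af$, where $f\in\mathcal F$ and $a\in A_k$ is monic. It spans $X$.

Each $f$ contributes $Q_{k-1}$ vectors to $B$, one from each one-dimensional subspace of $U_f$. A functional $x$ kills all of them if it vanishes on $U_f$, and exactly $Q_{k-2}$ of them otherwise. The contribution of $f$ to $w_B(x)$ is $1-q^k$ in the first case and $1$ in the second. The first case occurs for at least one $f$, so $w_B(x)\le N-q^k=S$.

Since $S\ge1$ and $Q_{2k-1}<2q^{2k-1}$,
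$$|B|=(q^k+S)Q_{k-1}=Q_{2k-1}+(S-1)Q_{k-1}<(S+1)q^{2k-1}.$$
Lemma 5 with $j=2k-1$ gives $n<2kS+1$, so $n\le2kS$. ∎

## 4. Proof of Theorem 2

As in [1] and [6], we show that a cover of small rank has a small model. Evaluation at an element $\theta$ of an extension field, which is the method of [5, Section 3], fails if some $f\in\mathcal F$ vanishes at $\theta$. We only need a linear map with $\pi(af)=a(\theta)\pi(f)$. For such maps, the number of unusable $\theta$ is controlled by the rank, whatever the degrees.

**Lemma 6.** *If $q^m\ge Nn$, then some $\mathbb F_q$-linear map $\pi:X\to\mathbb F_{q^m}$ is injective on every $U_f$.*

*Proof.* Let $K=\mathbb F_{q^m}$, and let $Y$ be the $K$-span of $X$ in $K[T]$, so that $\dim_KY\le n$. Call $\theta\in K$ *bad for $f$* if $f\in(T-\theta)Y$. If $\theta_1,\dots,\theta_r$ are distinct and bad for $f$, then
$$f,\quad\frac{f}{T-\theta_1},\quad\dots,\quad\frac{f}{T-\theta_r}$$
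all lie in $Y$. They are linearly independent by uniqueness of partial fractions, so $r\le n-1$.

At most $q+\dots+q^{k-1}<N$ elements of $K$ have degree less than $k$ over $\mathbb F_q$. Since $N(n-1)+N\le|K|$, some $\theta\in K$ has degree at least $k$ and is bad for no $f\in\mathcal F$.

Choose a $K$-linear map $\pi:Y+TY\to K$ uniformly among those vanishing on $(T-\theta)Y$. For each $f\in\mathcal F$, the probability that $\pi(f)=0$ is $1/|K|$. We have $N<|K|$ because $n\ge k\ge2$. So we can fix $\pi$ with $\pi(f)\ne0$ for all $f\in\mathcal F$.

For nonzero $a\in A_k$, write $a=a(\theta)+(T-\theta)b$ with $b\in K[T]$ of degree less than $k$. Then $bf\in Y$, and $a(\theta)\ne0$ by the choice of $\theta$. Hence
$$\pi(af)=a(\theta)\pi(f)\ne0.$$
The restriction of $\pi$ to $X$ is the required map. ∎

*Proof of Theorem 2.* Put $j=\lfloor k/2\rfloor$, and suppose that $S\le q^j/(4k)$. Then $N\le2q^k$, and Theorem 1 gives $n\le q^j/2$. Thus $Nn\le q^{k+j}$. Lemmas 6 and 4 now give
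$$S\ge\frac{q^k-1}{q^j-1}\ge\frac{q^{2j}-1}{q^j-1}=q^j+1,$$
a contradiction. ∎

This completes the proofs of (1) and (2).

## 5. The exact value for $k=2$

A *point* of a finite-dimensional $\mathbb F_q$-space $V$ is a one-dimensional subspace. A set $B$ of points is *$t$-blocking* if every subspace of codimension at most $t$ contains a point of $B$.

The next lemma is a weak form of a theorem of Beutelspacher [2]. Its first step is the Bose–Burton bound [3].

**Lemma 7.** *If $B$ is $t$-blocking and $|B|<Q_t+q^{t-1}$, then $B$ contains all points of some $(t+1)$-dimensional subspace.*

*Proof.* Call a subspace *free* if it contains no point of $B$. A maximal free subspace $H$ has codimension at least $t+1$, and by maximality $B$ maps onto the set of points of $V/H$. Every free subspace lies in a maximal one. So for any $t$-blocking set $B$,
$$B\text{ has at least }Q_t\text{ distinct images modulo any free subspace.}\tag{4}$$
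In particular $|B|\ge Q_t$.

We induct on $t$, the case $t=0$ being trivial. Let $t\ge1$, and fix a maximal free subspace $H$. Since $|B|<Q_{t+1}$, its codimension is exactly $t+1$. There are $Q_t$ hyperplanes $Y\supseteq H$, and each point of $B$ lies in $Q_{t-1}$ of them. Writing $B_Y$ for the set of points of $B$ in $Y$, we get
$$\sum_Y\bigl(|B_Y|-Q_{t-1}\bigr)=Q_{t-1}\bigl(|B|-Q_t\bigr)<(Q_t-1)q^{t-2}.$$
Each $B_Y$ is $(t-1)$-blocking in $Y$, so every summand is nonnegative. Hence at least two summands, say those of $Y$ and $Y'$, are less than $q^{t-2}$.

By induction there are $t$-dimensional subspaces $D\subseteq Y$ and $D'\subseteq Y'$ all of whose points lie in $B$. As $H$ is free, $Y=H\oplus D$ and $Y'=H\oplus D'$. Thus $D'\not\subseteq Y$, and $D'\cap Y$ has dimension $t-1$.

Moreover, $D'\cap Y\subseteq D$. Otherwise $t\ge2$, and $D'\cap Y$ has at least $q^{t-2}$ points outside $D$. This would give $|B_Y|\ge Q_{t-1}+q^{t-2}$, contrary to the choice of $Y$.

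It follows that $E=D+D'$ has dimension $t+1$. Suppose that a point $p$ of $E$ is not in $B$. Then $D$ and $D'$ both map onto $E/p$. So each of the $q^{t-1}$ points of $D'$ outside $D$ has the same image modulo $p$ as a point of $D$. Hence $B$ has at most $|B|-q^{t-1}<Q_t$ images modulo $p$, contradicting (4). ∎

*Proof of Theorem 3.* For any functional $x$, the equations $x(f)=x(Tf)=0$ have a nonzero solution $f\in A_3$. So the $q^2+q+1$ monic polynomials in $A_3$ form a $2$-cover, as observed in [5].

Suppose that $\mathcal F$ is a $2$-cover of size $N\le q^2+q$. Scaling $f$ does not change $U_f$, so we may assume that its members are monic. Let $B$ be the set of points of $X=\sum_fU_f$ that lie in some $U_f$. Then
$$|B|\le(q^2+q)(q+1)<Q_3+q^2.$$
Also, $B$ is $3$-blocking. Otherwise some linear map $X\to\mathbb F_q^3$ would be injective on every $U_f$, and Lemma 4 would give $N-q^2\ge q+1$. By Lemma 7, $B$ contains all points of a four-dimensional space $E$.

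Let $M$ be the number of $f\in\mathcal F$ with $U_f\subseteq E$. Every other $U_f$ contains at most one point of $E$, so
$$Q_3\le M(q+1)+(N-M)\le Mq+q^2+q.$$
Hence $M\ge q^2+1$ and $N-M\le q-1$.

The space $W=\{u\in E:Tu\in E\}$ contains at least $M>q+1$ monic polynomials. It therefore has dimension at least $3$, and codimension at most $1$ in $E$. On $P\in W$, impose first the condition $TP\in W$ and then the condition $T^2P\in W$. Each costs at most one dimension, since the vector concerned already lies in $E$. So some $P\ne0$ has $P,TP,T^2P,T^3P\in E$. Thus $E=PA_4$.

If $U_f\subseteq E$, then $f=Ph$ with $\deg h\le2$. Such a $U_f=PhA_2$ cannot contain $PG$ for an irreducible cubic $G$. There are $(q^3-q)/3\ge q$ monic irreducible cubics $G$, and the products $PG$ span distinct points of $E$. The remaining $N-M\le q-1$ spaces $U_f$ contain at most one of these points each. So some point of $E$ is not in $B$, a contradiction. ∎

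## 6. Hu's counterexample by hand

Let $q=2$. Hu's family $\mathcal F_*$ [6, Section 3] consists of the eight polynomials $f\in A_5$ with $f(0)=f(1)=1$, together with
$$T(T+1),\quad T^3,\quad (T+1)^3,\quad T^2(T+1)^2,\quad T(T+1)(T^2+T+1).$$
It is invariant under the substitution $T\mapsto T+1$.

**Proposition 8 (Hu).** *We have $\delta(\mathcal F_*)=2^{-4}$. Hence $C_3(2)\le13$.*

*Proof.* A $4$-cover has more than $2^4$ members, by Section 2. So $\delta(\mathcal F_*)\ge2^{-4}$, and it remains to show that $\mathcal F_*$ is a $3$-cover. Given a functional $x$, we must show that $\mathcal F_*$ meets
$$J=\{f\in A_5: x(uf)=0\text{ for all }u\in A_3\}.$$

We are done if some $f\in J$ has $f(0)=f(1)=1$. Otherwise $J$ is the union of its subspaces $\{f(0)=0\}$ and $\{f(1)=0\}$, so it equals one of them. By symmetry, assume that $f(0)=0$ for all $f\in J$.

Evaluation at $0$ is then a linear combination of the functionals defining $J$. That is, there is a nonzero $u\in A_3$ with $f(0)=x(uf)$ for all $f\in A_5$. Thus $x$ vanishes on $TuA_4$, and so $TuA_2\subseteq J$. For each of the seven possible $u$, the space $TuA_2$ contains a member of $\mathcal F_*$:

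| $u$ | member of $\mathcal F_*\cap TuA_2$ |
|---|---|
| $1$ or $T+1$ | $T(T+1)$ |
| $T$ or $T^2$ | $T^3$ |
| $T(T+1)$ or $(T+1)^2$ | $T^2(T+1)^2$ |
| $T^2+T+1$ | $T(T+1)(T^2+T+1)$ |

This completes the proof. ∎
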